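\documentclass[11pt,reqno]{amsart}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\calR}{\mathcal R}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\osc}{osc}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}
\title[Solitary waves with third-order dispersion]{Nonexistence of single-hump solitary waves for the cubic Schr\"odinger equation with third-order dispersion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the one-dimensional cubic Schr\"odinger equation with third-order dispersion has no solitary wave whose modulus has a single hump. The result holds for all frequencies and speeds, and for any non-zero strength of the third-order term. As a consequence, we obtain for every $N\geq2$ infinitely many families of solitary waves with $N$ humps. These facts had been predicted by formal exponential asymptotics and by numerical computations. The proof of nonexistence is not perturbative. It compares a lower bound for the amplitude of the exponential tail, which comes from Liouville's theorem, with an upper bound that comes from a Lyapunov function.
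\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
In this article, we study the solitary waves of the cubic nonlinear Schr\"odinger (NLS) equation with third-order dispersion
\begin{equation}\label{eqn: TNLS}
i\partial_tu+\alpha_2\partial_x^2u+i\alpha_3\partial_x^3u+\nu|u|^2u=0,\qquad u\colon\R_t\times\R_x\to\C,
\end{equation}
where $\alpha_2\in\R$ and $\alpha_3,\nu\in\R\setminus\{0\}$. A \emph{solitary wave} is a solution of the form $u(t,x)=e^{i\omega t}\phi(x-ct)$ with $\omega,c\in\R$ and $\phi\in H^1(\R)\setminus\{0\}$. Its profile satisfies
\begin{equation}\label{eqn: profile}
P(-i\partial_x)\phi=|\phi|^2\phi,\qquad P(k)=\nu^{-1}\big(\omega-ck+\alpha_2k^2-\alpha_3k^3\big).
\end{equation}
We also refer to the profile itself as a solitary wave.

\subsection{Motivation}
Equation \eqref{eqn: TNLS} is the basic model for a pulse in an optical fiber near the zero-dispersion wavelength \cite{WMLC}. For $\alpha_3=0$ and $\alpha_2\nu>0$ it has the familiar $\sech$ soliton. It is natural to ask whether a pulse of this shape can still travel without loss when $\alpha_3\neq0$.

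The obstruction is a resonance. The cubic polynomial $P$ always has a real zero, so every solitary wave is embedded in the continuous spectrum, and the Fourier transform of $|\phi|^2\phi$ has to vanish at that zero. For small $\alpha_3$ and for $\phi$ close to the $\sech$ soliton, this Fourier coefficient is exponentially small. Thus, no finite order of perturbation theory can decide whether it vanishes. Formal asymptotics beyond all orders \cite{WCL,Grimshaw} indicate that it does not, and that the soliton sheds what is known as Cherenkov radiation \cite{AK}. On the other hand, numerical and asymptotic studies \cite{KLST,CA1,CA2,YA} have found localized waves with several humps, whose radiation tails cancel each other. To our knowledge, neither prediction has been proved, even for small $\alpha_3$. For $\alpha_3$ of moderate size the asymptotic arguments do not apply at all.

\subsection{Main results}
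We use the following notion of a single hump, which imposes no condition on the size, the symmetry or the phase of the profile.

\begin{definition}
A solitary wave $\phi$ is \emph{single-humped} if there exists $x_0\in\R$ such that $|\phi|$ is non-decreasing on $(-\infty,x_0]$ and non-increasing on $[x_0,\infty)$.
\end{definition}

\begin{theorem}\label{theorem: one hump}
Let $\alpha_2\in\R$ and $\alpha_3,\nu\in\R\setminus\{0\}$. Then there are no $\omega,c\in\R$ for which \eqref{eqn: TNLS} has a single-humped solitary wave.
\end{theorem}

We will see in Section~\ref{section: normal form} that, up to a modulation and a rescaling, every solitary wave solves
\begin{equation}\label{eqn: normal form}
(\kappa+i\partial_x)(1-\partial_x^2)f=|f|^2f
\end{equation}
for some $\kappa\geq\sqrt3$. Conversely, let $f\in H^1(\R)\setminus\{0\}$ solve \eqref{eqn: normal form}, and let $\lambda\in\R$ satisfy $\alpha_3\lambda/\nu>0$. Then
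\[
\phi(x)=\sqrt{\alpha_3\lambda^3/\nu}\;e^{ik_0x}f(\lambda x),\qquad k_0=\tfrac13(\alpha_2/\alpha_3-\kappa\lambda),
\]
solves \eqref{eqn: profile} for suitable $\omega$ and $c$. So each such $f$ generates a one-parameter family of solitary waves of \eqref{eqn: TNLS}, as observed in \cite{YA}. Our second result shows that all numbers of humps other than one do occur.

\begin{theorem}\label{theorem: N humps}
Let $N\geq2$. There exist a sequence $\kappa_n\to\infty$, solutions $f_n\in H^1(\R)$ of \eqref{eqn: normal form} with $\kappa=\kappa_n$, and points $c_{1,n}<\dots<c_{N,n}$ with $c_{j+1,n}-c_{j,n}\to\infty$, such that
\begin{equation}\label{eqn: N humps}
\lim_{n\to\infty}\Big\|\frac{f_n}{\sqrt{2\kappa_n}}-\sum_{j=1}^N(-1)^{j-1}\sech(\cdot-c_{j,n})\Big\|_{H^1(\R)}=0.
\end{equation}
\end{theorem}

A few comments on these results are in order.
\begin{enumerate}
\item The proof of Theorem~\ref{theorem: one hump} never estimates an exponentially small quantity. A solitary wave of \eqref{eqn: normal form} can be centered so that $f(-x)=\overline{f(x)}$, and then $f(x)\sim Ae^x$ as $x\to-\infty$. For $\kappa^2\geq36/5$, we show by complex analysis that every solitary wave satisfies
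\[
|A|^2\geq 8(\kappa^2+9)/\kappa.
\]
We then show by real-variable arguments that a single hump forces $\kappa^2\geq36/5$ and the opposite strict inequality. All computations are done by hand.
\item Theorem~\ref{theorem: one hump} depends on the form of the nonlinearity. Single-humped waves do exist if suitable terms $|u|^2\partial_xu$ and $u\,\partial_x|u|^2$ are added to \eqref{eqn: TNLS}; see \cite{PY}.
\item In Theorem~\ref{theorem: N humps}, the number of humps is understood in the sense of \eqref{eqn: N humps}. We do not count possible small local maxima of $|f_n|$ between the humps. We also do not address the size of the radiation or the stability of the waves.
\end{enumerate}

\subsection{Previous works}
The radiation emitted by the NLS soliton under weak third-order dispersion was computed formally by Wai-Chen-Lee \cite{WCL} and by Grimshaw \cite{Grimshaw}. See Oguz \cite{Oguz} for recent numerical measurements. Multi-hump waves were found by Klauder-Laedke-Spatschek-Turitsyn \cite{KLST} and Calvo-Akylas \cite{CA1,CA2}, and their continuous families and stability were studied by Yang-Akylas \cite{YA}. These works are numerical or formal.

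The closest rigorous results concern the real fourth-order equations that describe traveling waves of fifth-order KdV models. Nonexistence of single-hump waves in that setting goes back to Hammersley-Mazzarino \cite{HM}, Amick-McLeod \cite{AM} and Eckhaus \cite{Eckhaus}; see also \cite{KO,GLO}. The idea of expanding a decaying solution in exponentials and continuing it to complex $x$ comes from this literature. Equation \eqref{eqn: normal form} differs in that the coefficients of the series are complex and have no sign pattern. For the method of complex matching and Stokes constants, which requires a small parameter, we refer to \cite{Lombardi,TP,BGP,BGLP}. The mechanism behind Theorem~\ref{theorem: N humps}, namely the fast rotation of the phase during a passage near a saddle-center, is that of Mielke-Holmes-O'Reilly \cite{MHO} and Calvo-Akylas \cite{CA1}. Our proofs do not rely on any of the theorems in these papers.

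\subsection{Organization of the article}
In Section~\ref{section: normal form}, we reduce \eqref{eqn: profile} to \eqref{eqn: normal form}. Section~\ref{section: lower} contains the lower bound for the tail amplitude. In Section~\ref{section: upper}, we prove the upper bound and conclude Theorem~\ref{theorem: one hump}. Section~\ref{section: multi} is devoted to Theorem~\ref{theorem: N humps}. Two elementary inequalities are deferred to the appendix.

\subsection{Notation}
Primes denote derivatives in $x$, except in $P'$ and $P''$. We set
\[
K:=\kappa^2+9,\qquad(\gamma)_n:=\gamma(\gamma+1)\cdots(\gamma+n-1),\qquad(\gamma)_0:=1.
\]
The symbol $X\lesssim Y$ stands for $X\leq CY$ with a constant $C$. In Section~\ref{section: multi}, all constants are independent of $\kappa$. The oscillation of a real function on an interval $J$ is $\osc_J=\sup_J-\inf_J$.

\section{Reduction to a normal form}\label{section: normal form}
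Let $\phi$ be a solitary wave. By \eqref{eqn: profile}, it belongs to $H^m(\R)$ for all $m$, so it tends to zero at $\pm\infty$ with all its derivatives. It is real analytic, because it solves a polynomial ODE.

The substitution $\phi(x)=\rho e^{ik_0x}f(\lambda x)$, with $\rho>0$, $k_0\in\R$ and $\lambda\in\R\setminus\{0\}$, replaces $P(k)$ by $\rho^{-2}P(k_0+\lambda k)$. It preserves the property of being single-humped. We may therefore assume that $P(k)=-k^3+p_2k^2+p_1k+p_0$, and that one of the following holds for some $\kappa\in\R$:
\[
\text{(a) $P$ has three distinct real zeros},\qquad\text{(b) }P(k)=k^2(\kappa-k),\qquad\text{(c) }P(k)=(1+k^2)(\kappa-k).
\]
Case (c) is \eqref{eqn: normal form}. In all cases, the equation reads
\begin{equation}\label{eqn: ODE}
-if'''-p_2f''-ip_1f'+p_0f=If,\qquad I:=|f|^2.
\end{equation}
We integrate the imaginary part of \eqref{eqn: ODE} multiplied by $\bar f$, and the real part of \eqref{eqn: ODE} multiplied by $\bar f'$. This gives
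\begin{align}
\Re(\bar ff'')-\tfrac12|f'|^2+p_2\Im(\bar ff')+\tfrac12p_1I&=0,\label{eqn: first integral 1}\\
\Im(\bar f'f'')-\tfrac12p_2|f'|^2+\tfrac12p_0I&=\tfrac14I^2.\label{eqn: first integral 2}
\end{align}

\begin{lemma}\label{lemma: polar}
Where $f\neq0$, write $f'/f=s+iw$ with $s,w$ real, and let $b:=\frac12P''(w)=p_2-3w$. Then
\begin{align}
2s'&=-s^2-P'(w),\label{eqn: s}\\
2sw'&=\tfrac12I-P(w)+s^2b,\label{eqn: w1}\\
w''&=sw'+P(w)-\tfrac12b\big(P'(w)+3s^2\big).\label{eqn: w2}
\end{align}
\end{lemma}
\begin{proof}
With $z=s+iw$, we have $f''/f=z'+z^2$ and $f'''/f=z''+3zz'+z^3$. Dividing \eqref{eqn: first integral 1} by $I$ gives \eqref{eqn: s}. Dividing \eqref{eqn: first integral 2} by $I$ gives
\[
sw'-ws'+(w-\tfrac12p_2)(s^2+w^2)+\tfrac12p_0=\tfrac14I,
\]
which becomes \eqref{eqn: w1} after we insert \eqref{eqn: s}. Finally, we divide \eqref{eqn: ODE} by $f$ and take the real part to get $w''+3sw'-b(s'+s^2)+P(w)=I$. Eliminating $s'$ and $I$ yields \eqref{eqn: w2}.
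\end{proof}

At a point where $|f|$ attains its maximum we have $s=0$ and $s'\leq0$. Hence, at such a point,
\begin{equation}\label{eqn: at max}
P(w)=\tfrac12I>0\quad\text{and}\quad P'(w)\geq0.
\end{equation}

\begin{proposition}\label{prop: normal form}
If \eqref{eqn: ODE} has a solitary wave, then we are in case \emph{(c)} and $\kappa\geq\sqrt3$.
\end{proposition}
\begin{proof}
In case (a), the linear flow for $Y=(f,f',f'')$ is bounded. Since $Y\to0$ at $+\infty$, variation of constants gives $|Y(x)|\lesssim\int_x^\infty I|Y|\,\ud t$. As $I\in L^1(\R)$, we get $Y=0$ for large $x$, so $f\equiv0$.

In cases (b) and (c), the conditions \eqref{eqn: at max} imply $w<\kappa$, $w(2\kappa-3w)\geq0$ and $w\neq0$. If $w<0$, then $2\kappa-3w>-w>0$, which is a contradiction. Thus $\kappa>w>0$. In case (c) we also get $0\leq\max P'=\kappa^2/3-1$.

It remains to exclude case (b) with $\kappa>0$. Here $h=f''$ solves $h'=i\kappa h+iIf$, so that $h(x)=-i\int_x^\infty e^{i\kappa(x-t)}If\,\ud t$. By \eqref{eqn: first integral 2}, we have $\frac\kappa2|f'|^2+\frac14I^2\leq|f'||h|$, whence $|f'|+I\lesssim|h|$. An integration by parts now gives
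\[
|h(x)|\lesssim|f(x)|^3+\int_x^\infty I|f'|\,\ud t\lesssim\Big(|f(x)|+\int_x^\infty I\,\ud t\Big)\sup_{t\geq x}|h(t)|.
\]
Therefore $h=0$ for large $x$, and $f\equiv0$.
\end{proof}

From now on we only consider \eqref{eqn: normal form} with $\kappa\geq\sqrt3$.

\section{A lower bound for the tail amplitude}\label{section: lower}
For $A\in\C$, the series
\begin{equation}\label{eqn: series}
F_A(x):=Ae^x\sum_{n=0}^\infty a_n\big(|A|^2e^{2x}\big)^n,\qquad a_0=1,
\end{equation}
is a formal solution of \eqref{eqn: normal form} if
\begin{equation}\label{eqn: recursion}
-4n(n+1)\big(\kappa+i(2n+1)\big)a_n=\sum_{j+k+l=n-1}a_ja_k\bar a_l,\qquad n\geq1.
\end{equation}
In particular, $a_1=-(\kappa-3i)/(8K)$. The third-order term enlarges the factor on the left of \eqref{eqn: recursion}, and the next lemma converts this into a larger radius of convergence.

\begin{lemma}\label{lemma: majorant}
Let $1\leq\gamma\leq\frac32$ with $(\gamma-1)K\leq12$, and let $R:=8\gamma\sqrt K$. Then $|a_n|\leq R^{-n}(\gamma)_n/n!$ for all $n\geq0$. In particular, \eqref{eqn: series} converges for all $x\in\C$ with $|A|^2e^{2\Re x}<R$.
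\end{lemma}
\begin{proof}
We argue by induction. The numbers $(\gamma)_n/n!$ are the Taylor coefficients of $(1-\zeta)^{-\gamma}$. So the sum in \eqref{eqn: recursion} is bounded by $R^{1-n}(3\gamma)_{n-1}/(n-1)!$, and the induction closes provided that
\begin{equation}\label{eqn: E_n}
R\leq E_n:=4(n+1)\,|\kappa+i(2n+1)|\,\frac{(\gamma)_n}{(3\gamma)_{n-1}}.
\end{equation}
This holds because $E_1=R$ and $E_n$ is non-decreasing by Lemma~\ref{lemma: E_n}.
\end{proof}

The choice $\gamma=1$ is always admissible, so $F_A$ is an actual solution near $-\infty$.

\begin{lemma}\label{lemma: symmetry}
Let $f$ be a solitary wave of \eqref{eqn: normal form}. Then $f=F_A$ near $-\infty$ for some $A\neq0$. After a translation and a multiplication by a constant phase, we have
\begin{equation}\label{eqn: centered}
f(-x)=\overline{f(x)}\quad\text{for all }x\in\R.
\end{equation}
\end{lemma}
\begin{proof}
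Diagonalizing the linear part, we write $f=y_++y_-+y_0$, where $y_j'=\lambda_jy_j+C_jIf$ with $(\lambda_+,\lambda_-,\lambda_0)=(1,-1,i\kappa)$ and constants $C_j$. All $y_j$ tend to zero at $-\infty$. Hence, for $x\leq x_0$,
\[
f(x)=y_+(x_0)e^{x-x_0}-C_+\int_x^{x_0}e^{x-t}If\,\ud t+\int_{-\infty}^x\big(C_-e^{t-x}+C_0e^{i\kappa(x-t)}\big)If\,\ud t.
\]
We regard $I\in L^1(\R)$ as a given potential. For $x_0$ sufficiently negative, this linear equation is contractive both in $L^\infty(-\infty,x_0)$ and in $e^xL^\infty(-\infty,x_0)$. Thus $f=O(e^x)$. It follows that $A:=\lim_{x\to-\infty}e^{-x}y_+(x)$ exists, and that
\[
f(x)=Ae^x+\int_{-\infty}^x\sum_jC_je^{\lambda_j(x-t)}|f|^2f\,\ud t.
\]
The function $F_A$ satisfies the same Volterra equation, and two solutions of size $O(e^x)$ must agree near $-\infty$. So $f=F_A$ there, and $A\neq0$.

The functions $F_A$ with $A\neq0$ differ only by translations and constant phases. Since $\overline{f(-x)}$ is also a solitary wave, we have $\overline{f(-x)}=e^{i\theta}f(x+x_1)$ for some $\theta,x_1\in\R$. Then $e^{i\theta/2}f(x+x_1/2)$ satisfies \eqref{eqn: centered}.
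\end{proof}

We call a solitary wave \emph{centered} if it satisfies \eqref{eqn: centered}, and we call the corresponding $|A|$ its \emph{tail amplitude}.

\begin{proposition}\label{prop: lower}
If $\kappa^2\geq36/5$, then every centered solitary wave of \eqref{eqn: normal form} satisfies $|A|^2\geq8K/\kappa$.
\end{proposition}
\begin{proof}
Let $\gamma:=\sqrt K/\kappa$. Then $1<\gamma\leq\frac32$ and $(\gamma-1)K=9\gamma^2/(\gamma+1)\leq12$, so Lemma~\ref{lemma: majorant} applies with $R=8K/\kappa$. Suppose that $|A|^2<R$. Then for some $\delta>0$, the function $F_A$ is holomorphic and bounded in the half-plane $\Re x<\delta$. It agrees with $f$ on $(-\infty,\delta)$ by analyticity. By \eqref{eqn: centered}, the function $\overline{F_A(-\bar x)}$ is a bounded holomorphic extension of $f$ to $\Re x>-\delta$. The two extensions agree on $(-\delta,\delta)$, and so they define a bounded entire function. By Liouville's theorem $f$ is constant, which is impossible.
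\end{proof}

\section{An upper bound for the tail amplitude of a single hump}\label{section: upper}
Throughout this section, we suppose that $f$ is a centered single-humped solitary wave of \eqref{eqn: normal form}. By analyticity and evenness, $r:=|f|$ is strictly increasing on $(-\infty,0]$. In particular, $f$ has no zeros. In the notation of Lemma~\ref{lemma: polar}, $s$ is odd and $w$ is even, and $s\geq0$ on $(-\infty,0]$. We work on this half-line and introduce
\[
\sigma:=1-s^2,\qquad y:=1+P'(w)=2\kappa w-3w^2,\qquad Z:=y-3\sigma,
\]
as well as $b=\kappa-3w$ and $Q:=P(w)-b=2w+w^2(\kappa-w)$. Note that $b^2=\kappa^2-3y$. Lemma~\ref{lemma: polar} now reads
\begin{gather}
2s'=\sigma-y,\qquad\sigma'=s(y-\sigma),\qquad(r\sigma)'=yr',\label{eqn: sigma}\\
2sw'=\tfrac12I-Q-\sigma b,\label{eqn: w1 bis}\\
w''=sw'+Q-\tfrac12bZ.\label{eqn: w2 bis}
\end{gather}
Near $-\infty$, the functions $I$, $s$ and $w$ are convergent power series in $\zeta:=|A|^2e^{2x}$. From the value of $a_1$ we obtain
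\begin{equation}\label{eqn: expansions}
I=\zeta+O(\zeta^2),\qquad\sigma=\frac{\kappa}{2K}\zeta+O(\zeta^2),\qquad w=\frac3{4K}\zeta+O(\zeta^2).
\end{equation}
For the $\sech$ soliton of the NLS equation, the analogue of $Z$ vanishes identically. Our goal is to prove that $Z>0$.

\subsection{A priori bounds}
\begin{lemma}\label{lemma: w range}
On $(-\infty,0]$ we have $0<w<\kappa/3$ and $0<\sigma\leq1$.
\end{lemma}
\begin{proof}
Eliminating $s^2b$ between \eqref{eqn: w1} and \eqref{eqn: w2} gives $w''+2sw'+G(w)=\frac34I$, where $G=\frac12P+\frac14P'P''$. The energy $\mathcal E:=\frac12(w')^2+\int_0^wG-\frac34Iw$ tends to zero at $-\infty$ and satisfies
\[
\mathcal E'=-2s(w')^2-\tfrac32sIw.
\]
Since $w>0$ near $-\infty$, we would have $\mathcal E<0$ at a first zero of $w$. But $\mathcal E=\frac12(w')^2$ at such a point. Hence $w>0$.

Let $w_0:=w(0)$ and $v:=\max\{w_0,\kappa/3\}$. By \eqref{eqn: at max}, we have $P'(w_0)\geq0$. As $P'$ is increasing on $(-\infty,\kappa/3]$, it follows that $P(v)\geq P(w_0)=\frac12I(0)$. Suppose that $w$ takes the value $v$ at some $x<0$. At the first such point we have $w'\geq0$ and $b\leq0$. Then \eqref{eqn: w1} gives $I(x)\geq2P(v)\geq I(0)$, which is a contradiction. So $w<v$ on $(-\infty,0)$.

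If $w_0\geq\kappa/3$, then \eqref{eqn: w2} gives $w''(0)\geq P(w_0)>0$. In this case $w>w_0=v$ just to the left of $0$, which we have excluded. Therefore $w<\kappa/3$ on $(-\infty,0]$. Finally, $y>0$, and so $\sigma>0$ by the last identity in \eqref{eqn: sigma}.
\end{proof}

By Lemma~\ref{lemma: w range}, $y$ is an increasing function of $w$. It is convenient to also use the variable $\beta:=b/\kappa\in(0,1)$, in terms of which
\begin{equation}\label{eqn: beta}
w=\frac\kappa3(1-\beta),\qquad y=\frac{\kappa^2}3(1-\beta^2),\qquad\frac Qb=\frac{2K}{27}\Big(\frac1\beta-1\Big)-\frac y9.
\end{equation}

\begin{lemma}\label{lemma: kappa large}
Let $\beta_*$ be the minimum of $\beta$ on $(-\infty,0]$. Then $\kappa^2\geq8/\beta_*-2$ and $\kappa^2\geq36/5$.
\end{lemma}
\begin{proof}
Let $x_*\leq0$ be a point where $w$ is maximal. Since $w$ is even, we have $w'(x_*)=0$ and $w''(x_*)\leq0$ even if $x_*=0$. In this proof, all quantities are evaluated at $x_*$ unless indicated otherwise. As $w_0\leq w<\kappa/3$, we have $P'\geq0$ and $P\geq P(w_0)=\frac12I(0)$. We claim that
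\begin{equation}\label{eqn: claim P/b}
P/b\leq\tfrac12P'+s^2.
\end{equation}
If $s=0$, this follows from \eqref{eqn: w2}. Let $s>0$. Integrating the last identity in \eqref{eqn: sigma} over $[x_*,0]$ gives $r(0)-r\sigma\leq y(r(0)-r)$, that is, $(P'+s^2)r\leq P'r(0)$. Moreover, $I=2(P-s^2b)$ by \eqref{eqn: w1}. Hence $(P'+s^2)^2(P-s^2b)\leq(P')^2P$, and so
\[
\frac Pb\leq\frac{(P'+s^2)^2}{2P'+s^2}\leq\frac12P'+s^2.
\]
This proves \eqref{eqn: claim P/b}.

Since $s^2\leq1$, we get $Q/b\leq\frac12(y-1)$. By \eqref{eqn: beta}, this means that
\[
\frac23\Big(\frac1{\beta_*}-1\Big)+\frac12\leq\frac{\kappa^2}{54}\Big(15-11\beta_*^2-\frac4{\beta_*}\Big)\leq\frac{\kappa^2}{12}.
\]
In the last step we used $11\beta^2+\frac2\beta+\frac2\beta\geq3\cdot44^{1/3}>\frac{21}2$. This is the first assertion. If $\beta_*\leq\frac56$, it gives $\kappa^2\geq38/5$. If $\beta_*>\frac56$, then $y\geq1$ and \eqref{eqn: beta} give $\kappa^2\geq108/11$.
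\end{proof}

\subsection{An oscillator equation for $Z$}
Let $q:=w'-sy/b$. Using \eqref{eqn: sigma} and \eqref{eqn: w2 bis}, together with $y'=2bw'$ and $(y/b)'=(1+\beta^{-2})w'$, we find that
\begin{equation}\label{eqn: oscillator}
Z'=2bq-sZ,\qquad q'=b\big(\psi(y,\sigma)-\tfrac12Z\big)-\beta^{-2}sq,
\end{equation}
where
\begin{equation}\label{eqn: psi}
\psi(y,\sigma):=\frac Qb+\frac{y(y-\sigma)}{2b^2}-(1-\sigma)\frac{\kappa^2y}{b^4}.
\end{equation}
Here $b$, $\beta$ and $Q$ are regarded as functions of $y\in(0,\kappa^2/3)$. The system \eqref{eqn: oscillator} is a damped oscillator with the force $\psi$. We need the following monotonicity of this force.

\begin{lemma}\label{lemma: psi}
Suppose that $\beta_*\leq\beta(y)<1$ and $\sigma\geq\frac2{27}\kappa^2(1-\beta(y))$. Then $\psi_\sigma\geq0$ and $3\psi_y+\psi_\sigma\geq0$ at $(y,\sigma)$.
\end{lemma}
\begin{proof}
By \eqref{eqn: beta}, we have
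\[
\psi=\frac{2K}{27}\Big(\frac1\beta-1\Big)-\frac{\kappa^2(1-\beta^2)}{27}+\frac{\kappa^2(1-\beta^2)^2}{18\beta^2}-\frac{\sigma(1-\beta^2)}{6\beta^2}-\frac{(1-\sigma)(1-\beta^2)}{3\beta^4},
\]
and $\partial_y=-\frac3{2\kappa^2\beta}\partial_\beta$. Therefore
\[
\psi_\sigma=\frac{(1-\beta^2)(2-\beta^2)}{6\beta^4}\geq0,\qquad
\kappa^2\psi_y=\frac K{9\beta^3}-\frac{\kappa^2}9+\frac{\kappa^2}6\Big(\frac1{\beta^4}-1\Big)-\frac\sigma{2\beta^4}-\frac{(1-\sigma)(2-\beta^2)}{\beta^6}.
\]
Combining these formulas and using the lower bound on $\sigma$, we obtain
\begin{align*}
\kappa^2\beta^6(3\psi_y+\psi_\sigma)&=(1-\beta)\Big[\frac{\kappa^2}6(5\beta^2+7\beta^3+4\beta^4+4\beta^5)-3(2+2\beta+\beta^2)\Big]+\sigma\Big(6-\frac92\beta^2\Big)\\
&\geq\frac{1-\beta}{18}\Big[\kappa^2(8+9\beta^2+21\beta^3+12\beta^4+12\beta^5)-54(2+2\beta+\beta^2)\Big].
\end{align*}
By Lemma~\ref{lemma: kappa large}, $\kappa^2\geq2(4-\beta)/\beta$. So the last bracket is positive by Lemma~\ref{lemma: polynomial}.
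\end{proof}

The next proof is a nonlinear version of the classical argument of Sonin and P\'olya \cite[Section~7.31]{Szego}.

\begin{proposition}\label{prop: Z}
We have $Z>0$ on $(-\infty,0]$.
\end{proposition}
\begin{proof}
We first look near $-\infty$. By \eqref{eqn: expansions}, we have $Z=Z_2\zeta^2+O(\zeta^3)$ and $q=q_2\zeta^2+O(\zeta^3)$. Taylor expansion of \eqref{eqn: psi} at the origin gives
\[
\psi(y,\sigma)=\frac{3\kappa^2-15}{4\kappa^4}y^2+\frac{\sigma y}{2\kappa^2}+O(|y|^3+|\sigma|^3).
\]
Along the solution $\sigma=y/3+O(\zeta^2)$, so that
\[
\psi=\frac{11\kappa^2-45}{12\kappa^4}y^2+O(\zeta^3)=:\psi_2\zeta^2+O(\zeta^3).
\]
Here $\psi_2>0$ by Lemma~\ref{lemma: kappa large}. Comparing coefficients in \eqref{eqn: oscillator}, we get $5Z_2=2\kappa q_2$ and $5q_2=\kappa(\psi_2-\frac12Z_2)$. Thus $Z_2=2\kappa^2\psi_2/(25+\kappa^2)>0$, and $Z>0$ near $-\infty$.

Suppose that $Z$ has a first zero $x_1\leq0$. On $(-\infty,x_1)$ we have
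\[
\sigma'=s(2\sigma+Z)\geq0\quad\text{and}\quad(\sigma/I)'=sZ/I\geq0.
\]
By \eqref{eqn: expansions}, the second inequality implies $\frac12I\leq K\sigma/\kappa$. At any point of $(-\infty,x_1)$ where $w'\geq0$, it then follows from \eqref{eqn: w1 bis} that $Q\leq\sigma(9/\kappa+3w)$. On the other hand, $w<\kappa/3$ gives
\[
Q\geq2w+\tfrac23\kappa w^2=\tfrac29\kappa w\,(9/\kappa+3w).
\]
So $\sigma\geq\frac29\kappa w=\frac2{27}\kappa^2(1-\beta)$ at such points. Now fix $x<x_1$. Every value in $(0,y(x)]$ is attained by $y$ for the first time at a point of $(-\infty,x]$, and $w'\geq0$ at that point. Since $\sigma$ is non-decreasing, we conclude that
\begin{equation}\label{eqn: applies}
\text{Lemma~\ref{lemma: psi} applies at }\big(3\sigma(x)+z,\sigma(x)\big)\text{ for all }0\leq z\leq Z(x).
\end{equation}

Next, we define
\[
\Pi(Z,\sigma):=\int_0^Z\psi(3\sigma+z,\sigma)\,\ud z-\frac14Z^2,\qquad\Lambda:=q^2-\Pi(Z,\sigma).
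\]
We have $\Pi_Z=\psi(y,\sigma)-\frac12Z$. Using \eqref{eqn: oscillator} and $r'=sr$, we compute
\[
(r\Lambda)'=-r'\Big[(2\beta^{-2}-1)q^2+\Pi-Z\Pi_Z+(2\sigma+Z)\Pi_\sigma\Big].
\]
With the derivatives of $\psi$ evaluated at $(3\sigma+z,\sigma)$, we also have
\[
\Pi-Z\Pi_Z=\frac14Z^2-\int_0^Zz\psi_y\,\ud z,\qquad\Pi_\sigma=\int_0^Z(3\psi_y+\psi_\sigma)\,\ud z.
\]
Hence the bracket above equals
\[
(2\beta^{-2}-1)q^2+\frac14Z^2+\int_0^Z\Big[\Big(2\sigma+Z-\frac z3\Big)(3\psi_y+\psi_\sigma)+\frac z3\psi_\sigma\Big]\,\ud z,
\]
which is positive on $(-\infty,x_1)$ by \eqref{eqn: applies}. As $r\Lambda\to0$ at $-\infty$, we get $\Lambda(x_1)<0$. But $Z(x_1)=0$ implies $\Lambda(x_1)=q(x_1)^2\geq0$, which is a contradiction.
\end{proof}

We can now combine the two bounds.

\begin{proof}[Proof of Theorem~\ref{theorem: one hump}]
Suppose that there is a single-humped solitary wave. By Proposition~\ref{prop: normal form} and Lemma~\ref{lemma: symmetry}, we may assume that it is a centered solution of \eqref{eqn: normal form} with $\kappa\geq\sqrt3$. On $(-\infty,0]$, consider the positive function
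\[
\Theta(x):=e^{-2x}\frac{1-s(x)}{1+s(x)}.
\]
We have $\Theta(0)=1$, and $\Theta(-\infty)=\kappa|A|^2/(8K)$ by \eqref{eqn: expansions}. By \eqref{eqn: sigma} and Proposition~\ref{prop: Z},
\[
(\log\Theta)'=\frac{y-\sigma}\sigma-2=\frac Z\sigma>0.
\]
Thus $|A|^2<8K/\kappa$. Since $\kappa^2\geq36/5$ by Lemma~\ref{lemma: kappa large}, this contradicts Proposition~\ref{prop: lower}.
\end{proof}

\section{Solitary waves with several humps}\label{section: multi}
In this section, we consider sequences of solutions with $\kappa\to\infty$ and suppress the index. All limits and $o(1)$ terms refer to such sequences. Since the sequences are arbitrary, the error terms are uniform when $\kappa$ ranges over intervals that tend to infinity.

\subsection{Slow and fast variables}
Let $\eps:=1/\kappa$ and $f=\sqrt{2\kappa}\,g$, so that $(1+i\eps\partial_x)(1-\partial_x^2)g=2|g|^2g$. We define $U=(U_+,U_-,U_0)$ by
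\[
U_\pm:=\tfrac12(1\pm\partial_x)(1+i\eps\partial_x)g,\qquad U_0:=\eps(1-\partial_x^2)g.
\]
Then $(1\pm i\eps)(g\pm g')=2U_\pm\pm iU_0$. Hence $|g|+|g'|\lesssim|U|$, and the equation is equivalent to the system
\begin{equation}\label{eqn: system}
\begin{gathered}
U_+'=U_+-|g|^2g,\qquad U_-'=-U_-+|g|^2g,\qquad U_0'=i\kappa U_0-2i|g|^2g,\\
(1+\eps^2)g=(1-i\eps)U_++(1+i\eps)U_-+\eps U_0.
\end{gathered}
\end{equation}
The system is invariant under translations, under constant phases, and under the reflection $(\calR U)(x):=(\bar U_-,\bar U_+,\bar U_0)(-x)$. Differentiating and using the formula for $g\pm g'$, one checks that $4\bar U_+U_-+|U_0|^2-(1-i\eps)|g|^4$ is constant. All solutions below will satisfy
\begin{equation}\label{eqn: level}
4\bar U_+U_-+|U_0|^2=(1-i\eps)|g|^4,
\end{equation}
as does any solution that tends to zero at $-\infty$.

We will locate the humps, and the valleys between them, as zeros of $h(U):=|U_+|^2-|U_-|^2$. Note that
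\begin{equation}\label{eqn: h}
h(U)'=2|U_+|^2+2|U_-|^2-2\Re\big((\bar U_++\bar U_-)|g|^2g\big).
\end{equation}
By \eqref{eqn: level}, there is a $\delta_0>0$ independent of $\kappa$ with the following property. If $0<|U|\leq\delta_0$, and $U_\pm$ denotes the component with the larger modulus among $U_+$ and $U_-$, then
\begin{equation}\label{eqn: small}
|U|\lesssim|U_\pm|,\qquad U_\pm'=\pm U_\pm\big(1+O(|U_\pm|^2)\big),\qquad h(U)'>0.
\end{equation}

\begin{lemma}\label{lemma: limit}
Let $v$ solve $v''=v-2|v|^2v$, and let $V:=(\frac12(v+v'),\frac12(v-v'),0)$. If $U(x_0)\to V(x_0)$ for some $x_0$, then $U\to V$ locally uniformly on $\R$.
\end{lemma}
\begin{proof}
On a compact interval where $U$ is bounded, so are $g$ and $g'$. An integration by parts in the Duhamel formula gives $U_0(x)=e^{i\kappa(x-x_0)}U_0(x_0)+O(\eps)$. Moreover, $g=U_++U_-+O(\eps)$. The claim follows from Gronwall's inequality for $U_\pm$ and a continuity argument.
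\end{proof}

For $v=\sech$ we denote $V$ by $S=(\frac12e^{-x}\sech^2x,\frac12e^x\sech^2x,0)$. The function $h(S)$ is positive for $x<0$, is negative for $x>0$, and has a simple zero at $0$. By \eqref{eqn: h}, locally uniform convergence $U\to S$ implies that $h(U)\to h(S)$ locally in $C^1$.

The following lemma is the only place where we use Theorem~\ref{theorem: one hump}.

\begin{lemma}\label{lemma: unstable}
For large $\kappa$, there is a solution $U^u$ of \eqref{eqn: system}, depending continuously on $\kappa$, with the following properties.
\begin{enumerate}
\item $U^u\to S$ locally uniformly. For $x<0$ we have $h(U^u)>0$, $|U^u|\lesssim e^x$ and $|U_0^u|\lesssim e^{3x}$.
\item $U^u(0)=(p_*,\bar p_*,W_*)$, where $\mu:=2\Im W_*\neq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We start from $g=F_A/\sqrt{2\kappa}$ with $A=\sqrt{8\kappa}$, that is, $g=2e^x\sum_n(8\kappa)^na_ne^{2nx}$. Lemma~\ref{lemma: majorant} with $\gamma=1$ gives $|(8\kappa)^na_n|\leq1$, and \eqref{eqn: recursion} gives $(8\kappa)^na_n\to(-1)^n$. Hence $e^{-x}\partial_x^j(g-\sech)\to0$ uniformly on $(-\infty,-1]$ for each $j$. On this half-line we have $U_-,U_0=O(e^{3x})$, because the operators that define these components annihilate $e^x$. By Lemma~\ref{lemma: limit}, $U\to S$ locally uniformly. So the first zero of $h(U)$ is simple, tends to $0$, and depends continuously on $\kappa$. We translate this zero to the origin and multiply by a phase tending to $1$, to arrange that $U_-(0)=\bar U_+(0)$. This defines $U^u$.

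It remains to prove that $\mu\neq0$. Otherwise, $W_*$ is real along a sequence, so that $\calR U^u=U^u$ and $g$ is a centered solitary wave. The function $\Delta:=g-g''-2|g|^2g$ solves
\[
\Delta'=i\kappa\Delta-2(|g|^2g)',\qquad\Delta(-1)\to0.
\]
Since $(|g|^2g)'$ converges uniformly on $[-1,1]$, the Riemann-Lebesgue lemma shows that $\Delta\to0$ uniformly there. Thus $g\to\sech$ in $C^2([-1,1])$. For a small fixed $\delta>0$ and large $\kappa$, it follows that $(|g|^2)'>0$ on $(-\infty,-\delta]$ and $(|g|^2)''<0$ on $[-\delta,0]$. As $|g|$ is even, $g$ is single-humped. This contradicts Theorem~\ref{theorem: one hump}.
\end{proof}

We set $U^s:=\calR U^u$, so that $U^s(0)=(p_*,\bar p_*,\bar W_*)$.

\subsection{From one hump to the next}
We say that a sequence of solutions of \eqref{eqn: system}, \eqref{eqn: level} has a \emph{normalized hump at $0$} if
\[
U(0)=(p,\bar p,W)\quad\text{with}\quad(p,W)\to(\tfrac12,0).
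\]
At $x=0$, the identity \eqref{eqn: level} is then an equation for $p$. At $(p,W,\eps)=(\frac12,0,0)$, its linearization in $p$ is the invertible map $\dot p\mapsto4\overline{\dot p}-8\Re\dot p=-4\dot p$, and its linearization in $W$ vanishes. By the implicit function theorem, $p$ is determined by $(W,\eps)$, and
\begin{equation}\label{eqn: p}
|p-p_*|=o(1)\,|\eta|,\qquad\text{where }\eta:=W-\bar W_*.
\end{equation}
In particular, $\eta=0$ if and only if $U=U^s$.

\begin{lemma}\label{lemma: descent}
Suppose that $U$ has a normalized hump at $0$ and that $\eta\neq0$. Then, for large $\kappa$, the function $h(U)$ has a first positive zero $\ell$, and this zero is simple. We have $\ell\to\infty$ and $|U|\lesssim e^{-x}$ on $[0,\ell]$. Moreover,
\[
U_\pm(\ell)=\mp2e^{-\ell}(1+o(1)),\qquad U_0(\ell)=\eta e^{i\kappa\ell}(1+o(1)),\qquad|\eta|=4e^{-\ell}(1+o(1)).
\]
\end{lemma}
\begin{proof}
Let $\ell\in(0,\infty]$ be the first positive zero of $h(U)$, and fix a large $X$. By Lemma~\ref{lemma: limit}, we have $\ell>X$ and $U(X)\to S(X)$. On $[X,\ell)$ we have $|U_-|>|U_+|$. By \eqref{eqn: small} and a continuity argument, $U$ stays in the ball of radius $\delta_0$ on this interval, and
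\[
e^xU_-(x)=e^XU_-(X)\big(1+O(e^{-2X})\big)=2+O(e^{-2X})+o(1).
\]
So $|U|\lesssim e^{-x}$ on $[0,\ell)$. As $X$ is arbitrary, we also get $\ell\to\infty$, and $e^\ell U_-(\ell)\to2$ if $\ell$ is finite.

Next, let $d:=U-U^s$ and $D(x):=e^{-x}(|d_+|+|d_-|)+|d_0-\eta e^{i\kappa x}|$. On $[0,\ell)$, the nonlinear terms for $U$ and $U^s$ differ by at most
\[
Ce^{-2x}\big(|d_+|+|d_-|+\eps|d_0|\big)\lesssim e^{-x}D(x)+\eps e^{-2x}|\eta|.
\]
Duhamel's formula and \eqref{eqn: p} give $D(x)\lesssim o(1)|\eta|+\int_0^xe^{-t}D(t)\,\ud t$. By Gronwall's inequality,
\begin{equation}\label{eqn: d_0}
d_0(x)=\eta e^{i\kappa x}(1+o(1))\quad\text{uniformly on }[0,\ell).
\end{equation}
Since also $|d_0|\lesssim e^{-x}$ there and $\eta\neq0$, the number $\ell$ is finite. It is a simple zero by \eqref{eqn: small}.

At $x=\ell$ we have $|U_+|=|U_-|$, and \eqref{eqn: level} gives $4\bar U_+U_-=-|U_0|^2+O(e^{-4\ell})$. This implies the formula for $U_+(\ell)$, and also $|U_0(\ell)|=4e^{-\ell}(1+o(1))$. The remaining claims follow from \eqref{eqn: d_0}, because $U^s_0(\ell)=O(e^{-3\ell})$.
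\end{proof}

\begin{lemma}\label{lemma: next hump}
In the setting of Lemma~\ref{lemma: descent}, the function $h(U)$ has a next zero $T>\ell$, which is simple. There is a phase $e^{i\theta}\to-1$ such that $e^{-i\theta}U(T+\cdot)$ has a normalized hump $(\tilde p,\overline{\tilde p},\widetilde W)$ at $0$. Moreover, $|U|\lesssim e^{x-T}$ on $[\ell,T]$, and
\[
T=2\ell+o(1),\qquad\widetilde W-W_*=-\eta e^{i\kappa T}(1+o(1)).
\]
\end{lemma}
\begin{proof}
Fix $0<\delta\ll\delta_0$. By \eqref{eqn: small}, to the right of $\ell$ we have $h(U)>0$, and $|U_+|$ grows exponentially until it equals $\delta$ at some point $x_\delta$. We have $x_\delta-\ell\to\infty$, and on $[\ell,x_\delta]$,
\[
|U(x)|\lesssim e^{x-x_\delta},\qquad U_+/|U_+|=-1+o(1)+O(|U_+|^2).
\]
An integration by parts gives $|U_0(x_\delta)|\leq|U_0(\ell)|+O(\eps)\to0$. By Lemma~\ref{lemma: limit}, the subsequential limits of $U(x_\delta+\cdot)$ correspond to non-zero solutions of $v''=v-2|v|^2v$ that decay at $-\infty$. Such a solution is a translate of $\sech$ times a constant phase. This phase equals $-1$ by the formula for $U_+/|U_+|$. Therefore $h(U)$ has a next zero $T$, this zero is simple, and $U(T+\cdot)\to-S$ locally uniformly. We choose $e^{i\theta}\to-1$ so that $e^{-i\theta}U(T)$ has the form $(\tilde p,\overline{\tilde p},\widetilde W)$.

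The reflected solution $\widetilde U:=\calR(e^{-i\theta}U(T+\cdot))$ also has a normalized hump at $0$, with $\tilde\eta=\overline{\widetilde W-W_*}$. The first positive zero of $h(\widetilde U)$ is $T-\ell$. Since $h(U^s)$ has no positive zero, we have $\tilde\eta\neq0$. Applying Lemma~\ref{lemma: descent} to $\widetilde U$, we get the bound on $[\ell,T]$, as well as
\[
e^{-i\theta}U_0(\ell)=(\widetilde W-W_*)e^{-i\kappa(T-\ell)}(1+o(1)),\qquad|\widetilde W-W_*|=4e^{-(T-\ell)}(1+o(1)).
\]
We conclude by comparing these formulas with those of Lemma~\ref{lemma: descent} for $U$.
\end{proof}

\subsection{The shooting argument}
We apply the last two lemmas repeatedly to $U^u$, starting from its hump at $c_1=0$. Suppose that the $j$-th hump is located at $c_j$, with normalized third component $W_j$, and let
\[
\xi_j:=\frac{W_j-\bar W_*}{i\mu},\qquad\text{so that }\xi_1=1.
\]
If $\xi_j$ is bounded and non-zero, we obtain a valley at $c_j+\ell_j$ and a further hump at $c_{j+1}=c_j+T_j$. All these quantities depend continuously on $\kappa$, because the zeros of $h(U^u)$ are simple. By Lemma~\ref{lemma: descent} and Lemma~\ref{lemma: next hump},
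\begin{equation}\label{eqn: map}
\xi_{j+1}=1-|\xi_j|e^{i\Phi_j}+o(1),\qquad T_j=2\ell_j+o(1)=T_1-2\log|\xi_j|+o(1),
\end{equation}
where $\Phi_j:=\kappa T_j+\arg\xi_j$. We will always have $\Re\xi_j>0$, and we use the principal value of the argument.

\begin{lemma}\label{lemma: intervals}
For every $j\geq1$, there are $m_n\to\infty$ and compact intervals $J_n\subset[m_n,m_n+1]$ such that, for $\kappa\in J_n$, the first $j$ humps exist, $\xi_j=O(1)$ and $\Re\xi_j\geq1-o(1)$. Moreover, $\osc_{J_n}(\kappa T_j)\to\infty$. If $j\geq2$, then
\[
\osc_{J_n}(\kappa T_1)=O(1)\quad\text{and}\quad\osc_{J_n}(\kappa T_j)\gtrsim m_n.
\]
\end{lemma}
\begin{proof}
Since $T_1\to\infty$, the increments of $\kappa T_1$ over the intervals $[m,m+1]$ are unbounded. This proves the case $j=1$.

Suppose that the claim holds for some $j\geq1$. Then $\osc_{J_n}\Phi_j\to\infty$. So there is a subinterval $J_n'$ that $\Phi_j$ maps onto a translate of $[\frac\pi2,\pi]$ by an element of $2\pi\mathbb Z$, with endpoints going to endpoints. Both $\kappa T_j$ and $\kappa T_1$ have bounded oscillation on $J_n'$.

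For a bounded function $\varphi$, we have $\osc_{J_n'}(\kappa\varphi)=m_n\osc_{J_n'}\varphi+O(1)$. Applying this to $\varphi=T_j-T_1$ and using \eqref{eqn: map}, we find that $|\xi_j|=\rho_n+o(1)$ on $J_n'$, for some constants $\frac12\leq\rho_n\lesssim1$. By \eqref{eqn: map} again, $\xi_{j+1}$ is bounded on $J_n'$ and $\Re\xi_{j+1}\geq1-o(1)$ there. At the two endpoints of $J_n'$, its modulus equals $\sqrt{1+\rho_n^2}+o(1)$ and $1+\rho_n+o(1)$. Hence $\osc_{J_n'}(T_{j+1}-T_1)\gtrsim1$, and so $\osc_{J_n'}(\kappa T_{j+1})\gtrsim m_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem: N humps}]
We look for values of $\kappa$, points $x_*$ and phases $\theta$ such that $e^{-i\theta}U^u(x_*)$ has the form $(p,\bar p,W)$ with $W$ real. Then $e^{-i\theta}U^u(x_*+\cdot)$ is fixed by $\calR$, so that
\begin{equation}\label{eqn: reflection}
g(2x_*-x)=e^{2i\theta}\overline{g(x)},
\end{equation}
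and $g$ is a solitary wave.

First, let $N=2j+1$, and let $J_n$ be given by Lemma~\ref{lemma: intervals}. We have $\Im W_{j+1}=\mu(\Re\xi_{j+1}-\frac12)$. Since $\osc_{J_n}\Phi_j\to\infty$, it follows from \eqref{eqn: map} that $\Re\xi_{j+1}$ takes values both below and above $\frac12$ on $J_n$. Hence $W_{j+1}$ is real for some $\kappa_n\in J_n$. This gives \eqref{eqn: reflection} with $x_*=c_{j+1}$ and $e^{2i\theta}\to1$.

Next, let $N=2j$, and take $x_*=c_j+\ell_j$. At this point $|U_+|=|U_-|$, so it suffices to arrange that $U_+U_-\bar U_0^2>0$. By Lemma~\ref{lemma: descent},
\[
U_+U_-\bar U_0^2=4e^{-2\ell_j}\mu^2\bar\xi_j^2e^{-2i\kappa\ell_j}(1+o(1)).
\]
If $j=1$, then $\kappa\ell_1$ is continuous and tends to infinity. If $j\geq2$, then $\osc_{J_n}(\kappa\ell_j)\to\infty$ by Lemma~\ref{lemma: intervals} and \eqref{eqn: map}. In both cases, the intermediate value theorem provides a sequence $\kappa_n\to\infty$ along which $U_+U_-\bar U_0^2>0$. This gives \eqref{eqn: reflection}, where $e^{2i\theta}=U_+U_-/|U_+U_-|\to-1$.

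Finally, for each hump $c_k\leq x_*$ we have $U^u(c_k+\cdot)\to(-1)^{k-1}S$ locally uniformly. We also have $|g|+|g'|\lesssim e^{-|x-c_k|}$ from $c_k$ up to the adjacent valleys, and up to $-\infty$ if $k=1$. By \eqref{eqn: reflection}, the same holds to the right of $x_*$, and the signs continue to alternate. Dominated convergence now yields \eqref{eqn: N humps}.
\end{proof}

\appendix
\section{Two elementary inequalities}
\begin{lemma}\label{lemma: E_n}
Let $\gamma=1+\delta$ with $0\leq\delta\leq\frac12$ and $\delta K\leq12$. Then the sequence $(E_n)_{n\geq1}$ in \eqref{eqn: E_n} is non-decreasing.
\end{lemma}
\begin{proof}
With $j=n+1\geq2$, we have
\[
\Big(\frac{E_{n+1}}{E_n}\Big)^2=\frac1{(1+\tau)^2}\Big(1+\frac{8j}{K+4(j+1)(j-2)}\Big),\qquad\tau:=\frac{\delta(2j-1)}{(j+1)(j+\delta)}\leq\frac{2\delta}{j+1}.
\]
Since $(2j-1)(1+\tau/2)\leq2j-1+2\delta\leq2(j+\delta)$, we get $2\tau+\tau^2\leq4\delta/(j+1)$. So it suffices to show that $\delta K+4\delta(j+1)(j-2)\leq2j(j+1)$. The left-hand side is at most $12+2(j+1)(j-2)$, and the claim follows from $4(j+1)\geq12$.
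\end{proof}

\begin{lemma}\label{lemma: polynomial}
For $0\leq\beta\leq1$, we have
\[
(4-\beta)(8+9\beta^2+21\beta^3+12\beta^4+12\beta^5)>27\beta(2+2\beta+\beta^2).
\]
\end{lemma}
\begin{proof}
The difference of the two sides is $32-62\beta-18\beta^2+48\beta^3+27\beta^4+36\beta^5-12\beta^6$, which equals
\[
3(3\beta^2-1)^2+48\big(\beta-\tfrac23\big)^2\big(\beta+\tfrac43\big)+12\beta^5(3-\beta)+2\beta+\tfrac59.\qedhere
\]
\end{proof}

\begin{thebibliography}{WMLC86}
\bibitem[AK95]{AK} N.~Akhmediev and M.~Karlsson, \emph{Cherenkov radiation emitted by solitons in optical fibers}, Phys. Rev. A 51 (1995), 2602--2607.
\bibitem[AM91]{AM} C.~J. Amick and J.~B. McLeod, \emph{A singular perturbation problem in water waves}, Stability Appl. Anal. Contin. Media 1 (1991), 127--148.
\bibitem[BGLP26]{BGLP} R.~Barrio, V.~Gelfreich, J.~T. L\'azaro, and J.~R. Pacha, \emph{Singularly embedded solitons and Stokes phenomenon in the fifth order KdV equation}, arXiv:2611.18102.
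\bibitem[BGP24]{BGP} I.~Baldom\'a, M.~Guardia, and D.~E. Pelinovsky, \emph{On a countable sequence of homoclinic orbits arising near a saddle-center point}, arXiv:2412.01563.
\bibitem[CA97a]{CA1} D.~C. Calvo and T.~R. Akylas, \emph{On the formation of bound states by interacting nonlocal solitary waves}, Phys. D 101 (1997), 270--288.
\bibitem[CA97b]{CA2} D.~C. Calvo and T.~R. Akylas, \emph{Stability of bound states near the zero-dispersion wavelength in optical fibers}, Phys. Rev. E 56 (1997), 4757--4764.
\bibitem[Eck92]{Eckhaus} W.~Eckhaus, \emph{Singular perturbations of homoclinic orbits in $\R^4$}, SIAM J. Math. Anal. 23 (1992), 1269--1290.
\bibitem[GLO99]{GLO} B.~T.~N. Gunney, Y.~A. Li, and P.~J. Olver, \emph{Solitary waves in the critical surface-tension model}, J. Engrg. Math. 36 (1999), 99--112.
\bibitem[Gri95]{Grimshaw} R.~Grimshaw, \emph{Weakly nonlocal solitary waves in a singularly perturbed nonlinear Schr\"odinger equation}, Stud. Appl. Math. 94 (1995), 257--270.
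\bibitem[HM89]{HM} J.~M. Hammersley and G.~Mazzarino, \emph{Computational aspects of some autonomous differential equations}, Proc. Roy. Soc. London Ser. A 424 (1989), 19--37.
\bibitem[KLST93]{KLST} M.~Klauder, E.~W. Laedke, K.~H. Spatschek, and S.~K. Turitsyn, \emph{Pulse propagation in optical fibers near the zero dispersion point}, Phys. Rev. E 47 (1993), R3844--R3847.
\bibitem[KO92]{KO} S.~Kichenassamy and P.~J. Olver, \emph{Existence and nonexistence of solitary wave solutions to higher-order model evolution equations}, SIAM J. Math. Anal. 23 (1992), 1141--1166.
\bibitem[Lom00]{Lombardi} E.~Lombardi, \emph{Oscillatory integrals and phenomena beyond all algebraic orders}, Lecture Notes in Math. 1741, Springer, 2000.
\bibitem[MHO92]{MHO} A.~Mielke, P.~Holmes, and O.~O'Reilly, \emph{Cascades of homoclinic orbits to, and chaos near, a Hamiltonian saddle-center}, J. Dynam. Differential Equations 4 (1992), 95--126.
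\bibitem[Ogu26]{Oguz} H.~Oguz, \emph{Bogoliubov-de Gennes spectrum, steady Cherenkov emission and recoil of solitons with third-order dispersion}, arXiv:2610.09814.
\bibitem[PY05]{PY} D.~E. Pelinovsky and J.~Yang, \emph{Stability analysis of embedded solitons in the generalized third-order nonlinear Schr\"odinger equation}, Chaos 15 (2005), 037115.
\bibitem[Sze75]{Szego} G.~Szeg\H{o}, \emph{Orthogonal polynomials}, fourth edition, Amer. Math. Soc., 1975.
\bibitem[TP06]{TP} A.~Tovbis and D.~Pelinovsky, \emph{Exact conditions for existence of homoclinic orbits in the fifth-order KdV model}, Nonlinearity 19 (2006), 2277--2312.
\bibitem[WCL90]{WCL} P.~K.~A. Wai, H.~H. Chen, and Y.~C. Lee, \emph{Radiations by ``solitons'' at the zero group-dispersion wavelength of single-mode optical fibers}, Phys. Rev. A 41 (1990), 426--439.
\bibitem[WMLC86]{WMLC} P.~K.~A. Wai, C.~R. Menyuk, Y.~C. Lee, and H.~H. Chen, \emph{Nonlinear pulse propagation in the neighborhood of the zero-dispersion wavelength of monomode optical fibers}, Opt. Lett. 11 (1986), 464--466.
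\bibitem[YA03]{YA} J.~Yang and T.~R. Akylas, \emph{Continuous families of embedded solitons in the third-order nonlinear Schr\"odinger equation}, Stud. Appl. Math. 111 (2003), 359--375.
\end{thebibliography}

\end{document}
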